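# Verification of Markov Decision Processes and Stochastic Games using a Near-Optimal Number of Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how many simulation runs are needed for statistical model checking of unbounded properties in the presence of nondeterminism. For an unknown Markov decision process (MDP) with $m$ state-action pairs, $\tilde O(m/\epsilon^2)$ runs suffice to approximate the value within $\epsilon$, and $\Omega(m/\epsilon^2)$ runs are necessary. The upper bound holds at every precision. It does not depend on the transition probabilities or on any horizon or mixing time, not even logarithmically. It extends to turn-based stochastic games and to LTL objectives, and one set of runs serves a whole family of properties. The best previous bound with this independence was $\tilde O(nk/\epsilon^2+n^8k^3/\epsilon)$, for MDPs with $n$ states and $k$ actions per state. Our algorithm performs one Bellman backup per step and has a computable stopping criterion.

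## 1 Introduction

Statistical model checking estimates the probability of a property from simulation runs. For a Markov chain, $O(\epsilon^{-2}\log(1/\delta))$ runs give precision $\epsilon$ with error probability $\delta$, provided that each run is long enough to decide the property. Rare transitions make the runs longer, but they do not increase the number of runs required.

In a Markov decision process (MDP) the checker must also optimise over strategies, which it can learn about only by simulation. Brázdil et al. [5,6] gave the first statistical model checking algorithm for unbounded properties of MDPs. It is based on delayed Q-learning and uses a lower bound $p_{\min}$ on the positive transition probabilities. For an MDP with $n$ states, it samples an action more than $p_{\min}^{-2n}$ times before updating its estimate once. Later algorithms are much more practical, but the true cost of nondeterminism has remained unknown.

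In this paper we show that, in terms of runs, nondeterminism costs a factor $\tilde\Theta(m)$, where $m$ is the number of state-action pairs. Throughout, $\tilde O$ hides only powers of $\log(m/(\epsilon\delta))$. Our results are as follows.

- For MDPs without end components, $\tilde O(m/\epsilon^2)$ runs suffice, with no knowledge of $p_{\min}$. The exploration does not depend on the property. It produces one empirical model that is accurate for any fixed family of properties, including games played on the MDP. The size of the family enters logarithmically (Theorem 1).
- As many runs suffice to find an $\epsilon$-optimal strategy for reachability in an MDP (Theorem 2).
- The bound on runs extends to arbitrary MDPs and turn-based stochastic games with reachability, parity or LTL objectives. Here $p_{\min}$ is used only to decide when to cut off a run (Theorem 3).
- For reachability the bound is optimal up to a factor $O(\log^5(m/\epsilon))$. Without end components, so is the total number of simulation steps, measured against the maximal expected length of a run (Theorem 4).

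The algorithm is a form of real-time dynamic programming [4] on the empirical model, and the main contribution is its analysis. There are two obstacles. First, one run may play an action arbitrarily often, and the usual counting argument pays for the logarithm of this number. Second, the estimates depend on the samples on which they are evaluated, and the usual remedy loses a factor $n$. We remove the first obstacle by showing that the estimates automatically respect the true probabilities of returning to a state. We remove the second by a chaining argument along the decreasing sequence of estimates.

All proofs are in the appendix.

### 1.1 Related Work

Unbounded properties of Markov chains are treated in [10]. For MDPs and stochastic games, model-based statistical model checking was developed in [3] and subsequent work; see [15] for a recent account. Other algorithms have bounds polynomial in a time parameter of the model, such as a mixing time [13], a recurrence time [21] or an expected conditional distance [25,2]. These parameters can be exponential in $n$. Without any such information, the number of *steps* cannot be bounded [1,26].

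The closest results come from horizon-free reinforcement learning, which began with a question of Jiang and Agarwal [14]. They apply to maximal reachability after truncation at a large horizon $H$. For $k$ actions per state, so that $m=nk$, they give the following numbers of runs.

| Source | Runs |
|---|---|
| Zhang, Ji, Du [28] | $\tilde O(nk/\epsilon^2+n^2k/\epsilon)\cdot\mathrm{polylog}\,H$ |
| Li, Wang, Yang [18] | $(nk)^{O(n)}/\epsilon^5$ |
| Zhang, Ji, Du [29] | $\tilde O(n^9k^3/\epsilon^2)$ |
| Li, Yang [17], who also treat games | $\tilde O(n^2k/\epsilon^2+n^9k^3/\epsilon)$ |
| Zhou, Zhang, Fazel, Du [30] | $\tilde O(nk/\epsilon^2+n^8k^3/\epsilon)$ |
| This paper, also for games | $\tilde O(nk/\epsilon^2)$ |

The factor in the first row matters, since $\log H$ can be of order $n\log(1/p_{\min})$. Zhou et al. ask whether their second term can be removed, or whether a lower bound superlinear in $n$ holds. We show that it can be removed for unbounded properties. We do not settle their finite-horizon regret problem. When the transitions differ at every time step, bounds without a second term are known for one reward function [27] and for several [9], but they are polynomial in $H$. So are the bounds for reward-agnostic exploration in [22].

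Several of our ingredients have precedents. Bonuses of order $1/N$ after $N$ samples, and a stopping criterion computed in the empirical model, are due to Ménard et al. [20]. Their bonus carries a factor $n$, which ours does not. Single optimistic backups on a learned model appear in [24]. That only the ratio between late and early sample counts matters was observed in [29]. Monotonicity of values in the horizon, and a bound on their total deviation that is related to our Lemma 2, are used in [30]. The reduction of parity objectives to stopping games follows [11,7].

## 2 Basics about MDPs and Learning Algorithms

For a distribution $P$ and a function $f$, we write $Pf$ for the expectation of $f$ under $P$. We put $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The symbols $O$ and $\lesssim$ hide absolute constants.

### 2.1 Markov Decision Processes

An *MDP* is a tuple $\mathsf M=\langle S,\bar s,A,E,\Delta\rangle$ with finite sets $S$ of states and $A$ of actions. The set $S$ may contain two *terminal* states, $0$ and $1$, which have no actions. Every other state $s$, including the initial state $\bar s$, has a nonempty set $E(s)$ of enabled actions. Each action $a$ is enabled in exactly one state $s_a$ and has a distribution $\Delta_a$ over successors. We write $m=|A|$, and $n\le m$ for the number of nonterminal states.

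A *strategy* chooses actions, possibly at random, depending on the history. An *end component* (EC) is a nonempty set of states, with at least one chosen action in each, that is strongly connected and closed under the chosen actions. If there are no ECs, then under every strategy a terminal state is reached within $n$ steps with probability bounded away from zero.

**Queries and values.** We treat all objectives in one format.

**Definition 1.** A *query* consists of:

- a finite set $Q$ of memory states, an initial one $\bar q$, and an update function $u:Q\times S\to Q$;
- payoffs $w(s,q)\in[0,1]$ and stopping probabilities $\alpha(s,q)\in[0,1]$;
- for each nonterminal $s$ and each $q$, a nonempty matrix whose entries are actions from $E(s)$.

A query defines a zero-sum game starting in $(\bar s,\bar q)$. In position $(s,q)$, the play ends with payoff $w(s,q)$ if $s$ is terminal, and otherwise ends with that payoff with probability $\alpha(s,q)$. If it continues, player Max picks a row and player Min simultaneously picks a column. The selected action produces a successor $y$, and the play moves to $(y,u(q,y))$.

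Maximal reachability is the query with one memory state, $\alpha=0$, single-column matrices, and payoff $1$ exactly in state $1$. Single rows give minimal reachability. A mixture of single rows and single columns gives a *turn-based* game, and general matrices give a concurrent one.

If there are no ECs, the value $V$ of the game equals $w$ in terminal states and is otherwise the unique solution of

$$V(s,q)=\alpha(s,q)w(s,q)+(1-\alpha(s,q))\operatorname{val}\big[\Delta_ag_q\big]_a,\qquad g_q(y)=V(y,u(q,y)).\tag{1}$$

Here val is the value of the matrix game. Iterating the monotone operator on the right converges to $V$ from any starting point [23,12]. Hence any function that is at least $w$ in terminal states, and satisfies (1) with "$\ge$" elsewhere, is at least $V$. The *value of the query* is $V(\bar s,\bar q)$.

### 2.2 Learning Algorithms for MDPs

A learning algorithm knows $\bar s$ and $m$. (For our algorithm an upper bound on $m$ suffices, and it enters only logarithmically.) The algorithm sees the current state and its enabled actions. It may play one of them and observe the successor, or restart from $\bar s$. It may update its tables at every step. A *run* is the sequence of steps between two restarts. As in [3], the algorithm chooses the actions of both players when it simulates a game.

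For the analysis we draw in advance, for each action $a$, an infinite sequence of independent samples from $\Delta_a$. The $j$-th play of $a$ returns the $j$-th sample. We write $\hat\Delta_{a,N}$ for the empirical distribution of the first $N$ samples.

## 3 MDPs without End Components

**Assumption-EC.** In this section $\mathsf M$ has no ECs. Thus every run reaches a terminal state almost surely.

### 3.1 The Algorithm

Algorithm 1 has two parameters: a bonus $b>0$, and terminal rewards $r$ that are either identically zero or the indicator of state $1$. With $r=0$, the number $U(s)$ measures how much statistical uncertainty a strategy can accumulate from $s$.

```
Algorithm 1: Explore(b, r)
 1  U(s) ← 1 for nonterminal s;  U(z) ← r(z) for terminal z
 2  N(a) ← 0 for all actions a
 3  repeat
 4      s ← initial state
 5      while s is not terminal do
 6          for each a in E(s) do
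 7              U(s,a) ← (b + sum of U(y) over the N(a) samples y of a) / N(a)
                         (infinite if N(a) = 0)
 8          a ← an action maximising U(s,a)
 9          if U(s,a) < U(s) then
10              U(s) ← U(s,a);  N*(a') ← N(a') for all a' in E(s)
11          play a and record its successor y;  N(a) ← N(a)+1;  s ← y
12  until the stopping criterion holds
```

The function $U$ takes values in $[0,1]$ and never increases.

**The empirical model.** When the algorithm stops, we form an MDP $\hat{\mathsf M}$. States with $U(s)=1$, including all unvisited ones, become terminal in $\hat{\mathsf M}$. In the other nonterminal states, action $a$ gets the distribution $\hat\Delta_a=\hat\Delta_{a,N^*(a)}$. Considering the last update of $U(s_a)$ shows that

$$\hat\Delta_aU+b/N^*(a)\le U(s_a).\tag{2}$$

It follows that $\hat{\mathsf M}$ has no ECs, since (2) would fail in a state of an EC where $U$ is least. Every query therefore has a value in $\hat{\mathsf M}$, computed without further simulation.

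### 3.2 Guarantees

Let $\epsilon,\delta\in(0,1/2]$. Fix a finite family of queries, let $Q$ be the disjoint union of their memory sets, and put

$$\Lambda=\ln\frac{m\ln(3|Q|)}{\epsilon\delta}.$$

**Theorem 1.** *Under Assumption-EC, execute Algorithm 1 with $r=0$ and $b=4\ln(4m^2|Q|/\delta)$, and stop once $U(\bar s)\le\epsilon^2$. With probability at least $1-\delta$, the algorithm stops within*

$$O\!\left(\frac m{\epsilon^2}\big(\Lambda^5+\Lambda\ln|Q|\big)\right)$$

*runs, and every query in the family has values in $\mathsf M$ and $\hat{\mathsf M}$ that differ by at most $\epsilon$.*

To improve the dependence on $\delta$ for one query, execute the algorithm $O(\log(1/\delta))$ times with error probability $1/4$. Abort each execution at the bound of Theorem 1, and return the median estimate. This gives the following.

**Corollary 1.** *Under Assumption-EC, the reachability value of an MDP, or of a turn-based or concurrent game, can be estimated within $\epsilon$, with probability at least $1-\delta$, from*

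$$O\big(m\epsilon^{-2}\log^5(m/\epsilon)\log(1/\delta)\big)$$

*runs. The expected number of steps is at most $T_{\max}$ times this bound, where $T_{\max}$ is the maximal expected length of a run. The algorithm need not know $T_{\max}$.*

**Synthesis of strategies.** Let $\sigma_k$ be the strategy that starts with the tables held by Algorithm 1 before run $k$, and then acts and updates them as the algorithm does.

**Theorem 2.** *Under Assumption-EC, execute Algorithm 1 with $r$ the indicator of state $1$ and $b=4\epsilon^{-1}\ln(4m^2/\delta)$. There is $K=O(m\epsilon^{-2}\ln^5(m/(\epsilon\delta)))$ such that, with probability at least $1-\delta$, the uniform mixture of $\sigma_1,\dots,\sigma_K$ is $\epsilon$-optimal for reaching $1$.*

*Remark 1.* These strategies use memory. Memoryless strategies for both players of a turn-based reachability game cost a further factor $n$. Apply Theorem 1 to the game together with the at most $2m^n$ queries that fix a memoryless deterministic strategy of one player. Optimal strategies of $\hat{\mathsf M}$ are then $2\epsilon$-optimal in $\mathsf M$, after $\tilde O(nm/\epsilon^2)$ runs.

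### 3.3 The Main Estimates

The first lemma explains why a bonus of order $1/N$ is enough. Bending a function by a concave map absorbs the usual error of order $1/\sqrt N$. For $\eta\in(0,1]$, let

$$\psi_\eta(v)=v+\eta v(1-v).$$

On $[0,1]$ this map is increasing, concave and 2-Lipschitz, and $v\le\psi_\eta(v)\le\min(2v,\,v+\eta/4)$.

**Lemma 1.** *Fix an action $a$, a function $g:S\to[0,1]$ and $x>0$. With probability at least $1-e^{-\eta x/4}$, for all $N\ge1$,*

$$\hat\Delta_{a,N}(\psi_\eta\circ g)\le\psi_\eta(\Delta_ag)+x/N.$$

**Return probabilities.** For a nonterminal state $s$, let $h_s(y)$ be the least probability, over all strategies, of terminating before visiting $s$ when starting in $y$. Thus $h_s(s)=0$, and $h_s=1$ in terminal states. The *risk* of an action is $\kappa(a)=\Delta_ah_{s_a}$, which is positive by Assumption-EC. Define a norm on functions $f:S\to\mathbb R$ by

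$$\|f\|_*=\max\Big\{\|f\|_\infty,\ \max_{a,y}\frac{\Delta_a(y)\,|f(y)-f(s_a)|}{\kappa(a)}\Big\}.$$

These quantities are used only in the analysis.

**Lemma 2.**

1. *Under any strategy, the expected number of plays of $a$ in a run is at most $1/\kappa(a)$.*
2. *With probability at least $1-m^2e^{-b/4}$, we have $\|U\|_*\le2$ throughout Algorithm 1.*

So an action that can be played very often is one across which $U$ changes very little. Its early plays cost almost nothing, and after them its counter doubles only logarithmically many times. This is what removes the horizon from the following bound, our main technical result.

**Proposition 1.** *There are absolute constants $c\in(0,1/2]$ and $C$ with the following property. Let $K\ge1$, $\delta\in(0,1/2]$, $L=\lceil\log_2(100mK/\delta)\rceil$, $b\ge4\ln(2m^2/\delta)$ and $0<\eta\le c/L^2$. Execute $K$ runs of Algorithm 1. Let $G$ be the sum of the values $U(\bar s)$ at the starts of the runs, and $W$ the sum of their terminal rewards. With probability at least $1-\delta$,*

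$$G-W\le C\big(mbL+\eta L^2W+mL^3/\eta\big).$$

The idea is to write the current $U$ as a sum of $O(L)$ nonnegative increments between *later* versions of $U$. The statistical error on an increment is controlled by its $\ell_1$ norm and by a variance term, which we call its energy. Since $U$ only decreases, the $\ell_1$ norms at each level sum to $O(m)$. The energy is in turn bounded by the errors, and the resulting inequality can be solved.

## 4 Unrestricted MDPs

With ECs, a run need not terminate and must be cut off. The following standard example shows that the cut-off has to depend on $p_{\min}$.

*Example 1.* Take a chain of $n$ states in which each state advances with probability $p\le1/2$ and otherwise returns to the first state. Advancing from the last state leads either to the target or back to the first state. The two models have values $1$ and $0$. Distinguishing them takes $\Omega(p^{-n})$ steps, although one long run is enough.

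In this section the algorithm knows $p_{\min}$. We give terminal states a self-loop, so that all plays are infinite.

**Cutting off runs.** Let $\mathsf M_\rho$ be the MDP in which each action leads to a new terminal state with probability $\rho$, and otherwise behaves as in $\mathsf M$. It satisfies Assumption-EC, and it can be simulated by tossing a coin at each step. The bound of Theorem 1 does not depend on $\rho$, so we may choose $\rho$ as small as we like.

**Extension to LTL.** A *parity objective* is given by a deterministic automaton that reads the visited states and whose own states have priorities in $\{0,\dots,d\}$. Max wins if the least priority seen infinitely often is even. Each nonterminal state of $\mathsf M$ is controlled by one of the players. Reachability needs two automaton states, and every LTL formula can be translated into such an automaton.

Fix a family of these games, and let $Q$ be the disjoint union of their automaton states. Put

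$$\tau=m|Q|\,p_{\min}^{-m|Q|},\qquad\gamma=\frac\epsilon{12\tau},\qquad\rho=\gamma^{d+2}.$$

To each game we associate a query on $\mathsf M_\rho$ whose memory is the automaton. At priority $k$ it stops with probability $\gamma^{k+1}$, paying $1$ if $k$ is even and $0$ otherwise. The terminal state pays $0$.

**Theorem 3.** *For an arbitrary MDP, apply Theorem 1 with precision $\epsilon/2$ to $\mathsf M_\rho$ and these queries. With probability at least $1-\delta$, after $O(m\epsilon^{-2}(\Lambda^5+\Lambda\ln|Q|))$ runs, the value of every parity game in the family is estimated within $\epsilon$.*

The runs here have expected length $1/\rho$, which is exponentially large. By Example 1, exponential length is unavoidable in the worst case. For LTL, $\ln|Q|$ may be exponential in the length of the formula.

*Remark 2 (Bounded and discounted properties).* The cut-off changes a $k$-step property by at most $\rho k$, and a normalised discounted reward with factor $\beta$ by at most $\rho/(1-\beta)$. These objectives are therefore covered without knowledge of $p_{\min}$, even in concurrent games. The number of runs does not depend on $\beta$. It depends on $k$ only through a counter, with $|Q|=O(k)$.

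## 5 Lower Bound

The usual bandit argument [19] shows that Corollary 1 is nearly optimal for runs and steps simultaneously.

**Theorem 4.** *Let $m\ge1$, $T_{\max}\ge1$, $\epsilon\le1/9$ and $\delta<1/4$. Suppose an algorithm estimates maximal reachability within $\epsilon$, with probability at least $1-\delta$, on all EC-free MDPs with $m$ actions and maximal expected run length $T_{\max}$. Then on one of them it uses, in expectation, at least*

$$\frac{m\ln(1/(4\delta))}{36\epsilon^2}$$

*runs, and at least $T_{\max}$ times that many steps.*

## 6 Conclusions

Up to logarithmic factors, verifying an unknown MDP or turn-based stochastic game takes as many runs as estimating the best mean of $m$ coins. Cycles, rare transitions and a second player do not increase this number. We have not optimised the logarithms or evaluated the algorithm experimentally. It remains open whether memoryless strategies can be learned at the same rate, and whether $m$ can be replaced by the size of the part of the model that is relevant to the property.

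## A Proofs of Lemmata 1 and 2: Concentration and Return Probabilities

We use Ville's inequality: a nonnegative supermartingale starting at $1$ ever exceeds $e^x$ with probability at most $e^{-x}$. Together with $e^u\le1+u+u^2$ for $u\le1$, it gives the following standard bound. Let $\xi_i$ be martingale differences with conditional variances $v_i$, and let $\mu>0$ satisfy $|\mu\xi_i|\le1$. With probability at least $1-2e^{-x}$,

$$\Big|\sum_{i\le N}\xi_i\Big|\le\mu\sum_{i\le N}v_i+\frac x\mu\qquad\text{for all }N.\tag{3}$$

**Proof of Lemma 1.** Let $y\sim\Delta_a$, let $v$ be the variance of $g(y)$, and put $Y=\psi_\eta(g(y))-\psi_\eta(\Delta_ag)$. Then $\mathbb EY=-\eta v$, and $\mathbb EY^2\le4v$ because $\psi_\eta$ is 2-Lipschitz. Hence

$$\mathbb Ee^{\eta Y/4}\le1-\eta^2v/4+\eta^2v/4=1.$$

Apply Ville's inequality to the product of these variables over the samples of $a$. ∎

**Proof of Lemma 2.** After each play of $a$, the run terminates before its next visit to $s_a$ with conditional probability at least $\kappa(a)$. This happens at most once per run, which proves the first part.

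For each pair of distinct nonterminal states $s,x$, fix $a_{s,x}\in E(x)$ with $\Delta_{a_{s,x}}h_s=h_s(x)$. Apply Lemma 1 to this action with $g=h_s$, $\eta=1$ and deviation $b/N$. All these inequalities hold with probability at least $1-m^2e^{-b/4}$. We claim that then, at all times,

$$U(s)-U(y)\le\psi_1(h_s(y))\qquad\text{for all nonterminal }s\text{ and all }y.$$

This holds initially, and lowering $U(s)$ preserves it. Suppose $U(x)$ is lowered for some $x\ne s$. Write $a=a_{s,x}$ and $N=N(a)$. The new value is at least

$$\hat\Delta_{a,N}U+b/N\ \ge\ U(s)-\hat\Delta_{a,N}(\psi_1\circ h_s)+b/N\ \ge\ U(s)-\psi_1(h_s(x)).$$

This proves the claim. In particular, $U(s)-U(y)\le2h_s(y)$.

Now fix $a$ and $y$ with $\Delta_a(y)>0$, and let $s=s_a$. We show that $\Delta_a(y)|U(y)-U(s)|\le2\kappa(a)$.

- If $y$ is terminal, then $\Delta_a(y)\le\kappa(a)$, which suffices.
- If $U(y)\le U(s)$, the left side is at most $2\Delta_a(y)h_s(y)\le2\kappa(a)$.
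- Otherwise, $U(y)-U(s)\le2h_y(s)$. From $s$, repeat the following round: play $a$, stop if the successor is $y$, and otherwise return to $s$ optimally. The expected number of rounds is at most $1/\Delta_a(y)$, and each round ends in a terminal state with probability at most $\kappa(a)$. Hence $h_y(s)\le\kappa(a)/\Delta_a(y)$. ∎

## B Proof of Proposition 1: Analysis of the Exploration

Put $X=2^L$, so that $X\ge100mK/\delta$ and $|S|\le X/60$. Number the steps of the $K$ runs by $t=1,\dots,T$. Step $t$ plays $a_t$ in $s_t$ and yields $y_t$. Let $U_t$ be the function $U$ before the update of step $t$, and $N_t$ the number of earlier plays of $a_t$.

We work on the event $\|U_t\|_*\le2$ of Lemma 2, which fails with probability at most $\delta/2$. The further events used below fail with total probability at most $\delta/20$.

### B.1 Coarse Bounds

Let $\bar N(a)=\lceil X/\kappa(a)\rceil\le2X/\kappa(a)$. Call step $t$ *regular* if $N_t\ge1/(X\kappa(a_t))$. For $f:S\to\mathbb R$, define the drift, noise and variation

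$$D_t(f)=f(s_t)-\Delta_{a_t}f,\qquad\xi_t(f)=f(y_t)-\Delta_{a_t}f,\qquad v_t(f)=\Delta_{a_t}\big((f-f(s_t))^2\big).$$

Note that $v_t(f)$ is at least the variance of $f$ under $\Delta_{a_t}$. For regular $t$, define the estimation error

$$\mathrm{err}_t(f)=\max_{N_t\le N\le\bar N(a_t)}\big|(\hat\Delta_{a_t,N}-\Delta_{a_t})f\big|,$$

and put $\mathrm{err}_t=0$ for irregular $t$. Both $\mathrm{err}_t$ and $\sqrt{v_t}$ are seminorms.

**Lemma 3.** *With probability at least $1-\delta/50$, each action $a$ is played at most $\bar N(a)$ times, and the following hold for all functions $f,f_1,\dots,f_T$.*

- *(a) For each $a$, the sum of $1/N_t$ over regular steps with $a_t=a$ is at most $2L$.*
- *(b) $\sum_{t\text{ irregular}}|D_t(f_t)|\le3m\max_t\|f_t\|_*$.*
- *(c) If $\|f_t\|_\infty\|f_t\|_*\le\omega^2$ for all $t$, then $\sum_tv_t(f_t)\le X^5\omega^2$ and $\sum_t\mathrm{err}_t(f_t)\le X^5\omega$.*
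- *(d) If $\|f\|_\infty\|f\|_*\le\omega^2$, then $|\sum_{t\in I}\xi_t(f)|\le X^5\omega$ for every set $I$ of consecutive steps.*

*Proof.* By Lemma 2 and Markov's inequality, the bound on the number of plays fails with probability at most $mK/X\le\delta/100$. By Kolmogorov's maximal inequality, except with probability $m|S|/X^2\le\delta/100$,

$$N\,|\hat\Delta_{a,N}(y)-\Delta_a(y)|\le X\sqrt{\bar N(a)\Delta_a(y)}\qquad\text{for all }a,\ y\text{ and }N\le\bar N(a).$$

For (a), the counts $N_t$ are distinct positive integers between $1/(X\kappa(a))$ and $X/\kappa(a)$. So the sum is at most $1+\ln X^2\le2L$.

For (b), action $a$ has at most $1+1/(X\kappa(a))$ irregular plays. Each satisfies $|D_t(f)|\le\min(2,X\kappa(a))\|f\|_*$.

For (c) and (d), a function with $\|f\|_\infty\|f\|_*\le\omega^2$ satisfies $\Delta_a(y)(f(y)-f(s_a))^2\le2\kappa(a)\omega^2$. Hence $v_t(f)\le X\kappa(a_t)\omega^2$, which gives the bound on $\sum_tv_t$. Subtracting the constant $f(s_a)$ from $f$ also gives, for $N\le\bar N(a)$,

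$$N\,|(\hat\Delta_{a,N}-\Delta_a)f|\le|S|\,X\sqrt{2\bar N(a)\kappa(a)}\;\omega\le X^3\omega.$$

Thus $\mathrm{err}_t(f_t)\le X^3\omega/N_t$, and (a) completes (c). Finally, the contribution of one action to $\sum_{t\in I}\xi_t(f)$ is a difference of two such prefix sums. The total is at most $2mX^3\omega$, which proves (d). ∎

### B.2 Decomposition by Time and Scale

**Intervals.** Let $\theta=X^{-12}$ and $J=13L$. We measure time by how far $U$ has decreased, using the clock

$$c_t=\big\lfloor(\|U_1\|_1-\|U_t\|_1)/\theta\big\rfloor .$$

It is nondecreasing, and $c_t\le n/\theta<2^J=X^{13}$. For $0\le\ell\le J$, an *interval of level $\ell$* is a maximal set of steps with the same value of $\lfloor c_t/2^\ell\rfloor$. Each level has at most $X^{13}$ intervals, and level $J$ has one. Every interval starts at one of the stopping times $\min\{t:c_t\ge j\}$ with $0\le j<X^{13}$.

Let $R^\ell_t=U_u$, where $u$ is the last step of the level-$\ell$ interval containing $t$. Put $R^{J+1}_t=0$ and $F^\ell_t=R^\ell_t-R^{\ell+1}_t$. Then

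$$R^\ell_t=\sum_{j=\ell}^JF^j_t,\qquad0\le U_t-R^0_t\le\theta.$$

The function $F^\ell_t$ is the same for all $t$ in a level-$\ell$ interval $I$, and we denote it by $F_I$. It takes values in $[0,1]$, is at most $r$ in terminal states, and has $\|F_I\|_*\le4$. Moreover,

$$\sum_{I\text{ of level }\ell}\|F_I\|_1\le2m.\tag{4}$$

To see this for $\ell<J$, note that an interval of level $\ell+1$ has at most two children. For the last child, $F_I=0$. For the other, $F_I$ is at most the decrease of $U$ during the parent interval. These decreases sum to at most $n$ in $\ell_1$ norm. For $\ell=J$, we have $\|U_T\|_1\le n+1$.

**Scales.** Let $\lambda$ range over $2^{-1},2^{-2},\dots,2^{-40L}$, and let $\lambda_0=X^{-40}$ be the smallest of these. Define $g_\lambda(x)=\min(x,2\lambda)-\min(x,\lambda)$. For $x\in[0,1]$,

$$x=\min(x,\lambda_0)+\sum_\lambda g_\lambda(x).$$

The *energy* of level $\ell$ is

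$$\mathcal E_\ell=\sum_t\sum_\lambda\frac{v_t(g_\lambda\circ F^\ell_t)}\lambda .$$

Put $\mathcal E=\max_\ell\mathcal E_\ell$ and $\Phi=\eta\mathcal E+mL^2/\eta$.

### B.3 Bounding the Errors by the Energy

The functions $F_I$ depend on future samples, so we need a bound that is uniform over functions. Let $\alpha_I$ be the sum of $1/N_t$ over the regular steps of $I$.

**Lemma 4.** *On the event of Lemma 3, except with probability $\delta/100$, the following holds. For every interval $I$, every scale $\lambda$, and every function $g$ with $\|g\|_\infty\le\lambda$, $\|g\|_*\le4$ and support of size $k$,*

$$\Big|\sum_{t\in I}\xi_t(g)\Big|+\sum_{t\in I}\mathrm{err}_t(g)\ \lesssim\ \frac\eta\lambda\sum_{t\in I}v_t(g)+\frac\lambda\eta\big(L\alpha_I+L^2k\big).$$

*Proof.* We may assume $k\ge1$. Fix $\lambda$ and a set $B\subseteq S$ of size $k$. Among the functions supported in $B$ that satisfy the two norm bounds, choose a maximal subset that is $X^{-50}$-separated in $\|\cdot\|_*$. This net depends only on $\mathsf M$. By comparing volumes, it has at most $(1+8X^{50})^k\le X^{51k}$ elements.

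Fix $g$ in the net, and put $\mu=\eta/\lambda$ and $x=70Lk$. Then $|\mu\xi_t(g)|\le2\eta\le1$. Apply (3) from one of the $X^{13}$ starting times. Except with probability $2e^{-x}$, every interval $I$ starting at that time satisfies

$$\Big|\sum_{t\in I}\xi_t(g)\Big|\le\mu\sum_{t\in I}v_t(g)+x/\mu .$$

For each action $a$, define

$$Z_a=\sup_{N\ge1}\Big(\mu N\,|(\hat\Delta_{a,N}-\Delta_a)g|-\mu^2N\operatorname{Var}_{\Delta_a}(g)-L\Big)_+ .$$

By (3), $\Pr(Z_a>u)\le2e^{-L-u}$ for $u\ge0$. Hence $\mathbb Ee^{Z_a/2}\le1+2e^{-L}\le1+1/m$. The variables $Z_a$ are independent, since each depends only on the samples of its own action. So $\sum_aZ_a\le2x+2$, except with probability $e^{-x}$.

For regular $t$, the definition of $Z_a$ gives

$$\mathrm{err}_t(g)\le\mu v_t(g)+\frac{L+Z_{a_t}}{\mu N_t}.$$

Summing over $I$ and using Lemma 3(a),

$$\sum_{t\in I}\mathrm{err}_t(g)\le\mu\sum_{t\in I}v_t(g)+\frac{L\alpha_I+2L(2x+2)}\mu .$$

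This proves the bound for the net point $g$. For each $k$ there are at most $40L\cdot X^k\cdot X^{51k}\cdot X^{13}\le X^{67k}$ choices of scale, support, net point and starting time. The total failure probability is at most $\sum_{k\ge1}3X^{67k}e^{-70Lk}\le\delta/100$.

For a general $g$, take a net point $g'$ with $\|g-g'\|_*\le X^{-50}$. By Lemma 3(c,d), the left sides for $g$ and $g'$ differ by at most $2X^{-45}$, and

$$\mu\sum_{t\in I}v_t(g')\le2\mu\sum_{t\in I}v_t(g)+2X^{-55}.$$

Both additive errors are less than $\lambda$, so the term $(\lambda/\eta)L^2k$ absorbs them. ∎

**Lemma 5.** *On the preceding events, for every level $\ell$ and every 1-Lipschitz $\varphi:[0,1]\to\mathbb R$ with $\varphi(0)=0$,*

$$\Big|\sum_t\xi_t(\varphi\circ F^\ell_t)\Big|+\sum_t\mathrm{err}_t(\varphi\circ F^\ell_t)\lesssim\Phi .$$

*Proof.* On a level-$\ell$ interval $I$, write $F=F_I$ and

$$\varphi(F)=\varphi(\min(F,\lambda_0))+\sum_\lambda\big[\varphi(\lambda+g_\lambda(F))-\varphi(\lambda)\big].$$

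For the first term, Lemma 3(c,d) applies with $\omega=2X^{-20}$. It contributes at most $4X^{-15}$ per interval, and so at most $1$ in total.

The term of scale $\lambda$ is bounded by $\lambda$ and vanishes outside $\{F>\lambda\}$. Its differences between states are at most those of $g_\lambda\circ F$ in absolute value. So Lemma 4 applies to it, and its variation is at most $v_t(g_\lambda\circ F)$. Sum over $\lambda$, using

$$\sum_\lambda\lambda\le1,\qquad\sum_\lambda\lambda\,|\{F>\lambda\}|\le2\|F\|_1 .$$

Then sum over $I$, using $\sum_I\alpha_I\le2mL$ and (4). The result is $O(\eta\mathcal E_\ell+mL^2/\eta)$. ∎

We deduce that, for $f_t=R^\ell_t$ with any fixed $\ell$, and also for $f_t=U_t$,

$$\Big|\sum_t\xi_t(f_t)\Big|+\sum_t\mathrm{err}_t(f_t)\lesssim L\Phi.\tag{5}$$

For $R^\ell_t$, sum Lemma 5 over the levels, with $\varphi$ the identity. For $\mathrm{err}_t(U_t)$, add the remainder $U_t-R^0_t$, which contributes at most $1$ by Lemma 3(c) with $\omega=2X^{-6}$.

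For $\xi_t(U_t)$, note that $U_t$ is determined before $y_t$ is drawn. So (3) applies with $\mu=\eta/L$ and $x=L$, and fails with probability at most $\delta/50$. By Cauchy–Schwarz over the scales and Lemma 3(c), $\sum_tv_t(F^\ell_t)\le2\mathcal E+1$. By Cauchy–Schwarz over the levels and the remainder, $\sum_tv_t(U_t)\lesssim L^2(\mathcal E+1)$. Therefore

$$\Big|\sum_t\xi_t(U_t)\Big|\lesssim L\eta(\mathcal E+1)+L^2/\eta\lesssim L\Phi .$$

### B.4 Bounding the Energy by the Errors

The rest of the proof is deterministic. Put $\Psi=mbL+L\Phi$. We use the identity

$$D_t(f)=f(s_t)-f(y_t)+\xi_t(f).\tag{6}$$

Within a run, $s_{t+1}=y_t$, and the total decrease of $U$ in $\ell_1$ norm is at most $n$. Telescoping therefore gives

$$G-W-n\le\sum_t\big(U_t(s_t)-U_t(y_t)\big)\le G-W,\qquad\sum_t\big(R^\ell_t(s_t)-R^\ell_t(y_t)\big)\le G-W.\tag{7}$$

The last inequality is for $\ell\le J$. It uses that $R^\ell_t$ is nonincreasing in $t$, is at most $U_t$, and equals $r$ in terminal states.

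**Step 1: the drift of $U$.** At a regular step, the greedy choice and the update ensure $U_{t+1}(s_t)\le\hat\Delta_{a_t,N_t}U_t+b/N_t$. Hence

$$D_t(U_t)\le\big(U_t(s_t)-U_{t+1}(s_t)\big)+b/N_t+\mathrm{err}_t(U_t).$$

The first terms sum to at most $n$. By Lemma 3(a,b) and (5), $\sum_tD_t(U_t)_+\lesssim\Psi$. Together with (5), (6) and (7), this gives

$$G-W\lesssim\Psi,\qquad\sum_tD_t(U_t)_-\lesssim\Psi+W.\tag{8}$$

For the second bound we used $\sum D_-=\sum D_+-\sum D$ and $G\ge0$.

**Step 2: the drift of later versions of $U$.** Let $t$ be regular, $\ell\le J$ and $R=R^\ell_t=U_u$, where $u\ge t$. There are two cases.

- If $R(s_t)=U_t(s_t)$, then $D_t(R)\ge D_t(U_t)$, because $R\le U_t$.
- Otherwise, let $t'\in[t,u)$ be the last step before $u$ that lowers $U(s_t)$. Let $N\in[N_t,\bar N(a_t)]$ be the counter of $a_t$ at that step. The update takes a maximum over all enabled actions, so
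$$R(s_t)\ge\hat\Delta_{a_t,N}U_{t'}\ge\hat\Delta_{a_t,N}R .$$
Hence $D_t(R)\ge-\mathrm{err}_t(R)$.

By (5), (8) and Lemma 3(b), it follows that $\sum_tD_t(R^\ell_t)_-\lesssim\Psi+W$. By (5)–(8), the signed sum $\sum_tD_t(R^\ell_t)$ is at most $O(\Psi)$. Thus $\sum_t|D_t(R^\ell_t)|\lesssim\Psi+W$. This is trivially true for $\ell=J+1$ as well. Taking differences,

$$\sum_t|D_t(F^\ell_t)|\lesssim\Psi+W\qquad(0\le\ell\le J).\tag{9}$$

**Step 3: the energy.** Define

$$\varphi(x)=\sum_\lambda\frac1\lambda\int_0^xg_\lambda(u)\,du .$$

This function is convex, with $\varphi(0)=0$ and $0\le\varphi'\le40L$. Each $g_\lambda$ is nondecreasing and 1-Lipschitz, so

$$\int_x^y\big(g_\lambda(u)-g_\lambda(x)\big)\,du\ge\tfrac12\big(g_\lambda(y)-g_\lambda(x)\big)^2$$

for either order of $x$ and $y$. Summing over $\lambda$ gives

$$\sum_\lambda\frac{(g_\lambda(y)-g_\lambda(x))^2}{2\lambda}\le\varphi(y)-\varphi(x)-\varphi'(x)(y-x).$$

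Substitute $F^\ell_t(s_t)$ for $x$ and the value of $F^\ell_t$ at a successor for $y$. Take the expectation under $\Delta_{a_t}$, sum over $t$, and use (6). We obtain

$$\frac{\mathcal E_\ell}2\le\sum_t\big[\varphi(F^\ell_t(y_t))-\varphi(F^\ell_t(s_t))\big]-\sum_t\xi_t(\varphi\circ F^\ell_t)+40L\sum_t|D_t(F^\ell_t)|.$$

The first sum telescopes over each intersection of a run with a level-$\ell$ interval $I$. Such a piece contributes at most $40L$ times the value of $F_I$ at its last successor. If the piece ends a run, this value is at most the terminal reward. Otherwise the piece ends $I$, and the value is at most $\|F_I\|_1$. By (4), the first sum is at most $40L(W+2m)$.

The second sum is $O(L\Phi)$ in absolute value, by Lemma 5 applied to $\varphi/(40L)$. The third is bounded by (9). Altogether,

$$\mathcal E\lesssim L(\Psi+W)=mbL^2+\eta L^2\mathcal E+mL^4/\eta+LW .$$

The energy is finite and $\eta L^2\le c$. For a sufficiently small absolute constant $c$, we can move the term containing $\mathcal E$ to the left:

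$$\mathcal E\lesssim mbL^2+mL^4/\eta+LW .$$

Substituting this in (8), and using $\eta L^2\le1$, gives

$$G-W\lesssim mbL+L\eta\mathcal E+mL^3/\eta\lesssim mbL+\eta L^2W+mL^3/\eta .\qquad∎$$

## C Proofs of Theorems 1 and 2: Values and Strategies

**Proof of Theorem 1.** *Number of runs.* Apply Proposition 1 with error probability $\delta/2$ and $\eta=c/L^2$. Since $W=0$, it gives $G\lesssim mbL+mL^5$. If the stopping criterion has not been met within $K$ runs, then $G>K\epsilon^2$. Take

$$K=\lceil C'm\epsilon^{-2}(\Lambda^5+\Lambda\ln|Q|)\rceil .$$

Then $b\lesssim\Lambda+\ln|Q|$ and $L\lesssim\Lambda+\ln C'$. For a sufficiently large constant $C'$, the two bounds on $G$ contradict each other.

*Correctness.* Put $\eta=2\epsilon$ and $\psi=\psi_\eta$. For each $q\in Q$, the function $g_q$ in (1) depends only on $\mathsf M$ and the query. Apply Lemma 1 with $x=b/\eta$ to every action and to all functions $g_q$ and $1-g_q$. The total failure probability is at most $2m|Q|e^{-b/4}\le\delta/2$.

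Fix a query, let $\hat V$ be its value function in $\hat{\mathsf M}$, and define

$$f(s,q)=\psi(V(s,q))+U(s)/\eta .$$

We show that $f\ge\hat V$. In terminal states of $\mathsf M$ we have $f=\psi(w)\ge w$. In states with $U(s)=1$ we have $f\ge1\ge w$. In any other state $s$, Lemma 1 and (2) give, for every $a\in E(s)$,

$$\hat\Delta_af(\cdot,u(q,\cdot))\le\psi(\Delta_ag_q)+\frac b{\eta N^*(a)}+\frac{U(s)-b/N^*(a)}\eta=\psi(\Delta_ag_q)+\frac{U(s)}\eta .$$

Let $v=\operatorname{val}[\Delta_ag_q]_a$. If Min uses an optimal mixed column for this matrix, concavity and monotonicity of $\psi$ show that $\operatorname{val}[\psi(\Delta_ag_q)]_a\le\psi(v)$. So the right side of (1), evaluated for $f$ in $\hat{\mathsf M}$, is at most

$$\alpha w+(1-\alpha)\psi(v)+U(s)/\eta\le\psi\big(\alpha w+(1-\alpha)v\big)+U(s)/\eta=f(s,q).$$

Here we used $w\le\psi(w)$ and concavity again. Hence $f\ge\hat V$, and

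$$\hat V(\bar s,\bar q)\le V(\bar s,\bar q)+\eta/4+\epsilon^2/\eta=V(\bar s,\bar q)+\epsilon .$$

Exchanging the players and replacing $w$ by $1-w$ gives a query with values $1-V$ and $1-\hat V$. The same argument applied to it gives the opposite inequality. ∎

**Proof of Theorem 2.** Let $V(s)$ be the maximal probability of reaching $1$ from $s$, and put $\chi=1-\psi_\epsilon(1-V)\ge V-\epsilon/4$. For each nonterminal $s$, fix $a\in E(s)$ with $\Delta_aV=V(s)$. Apply Lemma 1 to $1-V$ with $\eta=\epsilon$ and $x=b$. Except with total probability $\delta/4$,

$$\hat\Delta_{a,N}\chi+b/N\ge\chi(s)\qquad\text{for all these }s,a\text{ and all }N\ge1.$$

Initially $U\ge\chi$, and by this inequality every update preserves $U\ge\chi$. Hence $G\ge K(V(\bar s)-\epsilon/4)$.

Apply Proposition 1 with error probability $\delta/2$ and $\eta=c'\epsilon/L^2$, for a sufficiently small constant $c'$. Since $W\le K$ and $b\lesssim L/\epsilon$,

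$$G-W\le\epsilon K/8+O(mL^5/\epsilon).$$

This is at most $\epsilon K/4$ when $K$ is a sufficiently large constant multiple of $m\epsilon^{-2}\ln^5(m/(\epsilon\delta))$.

Let $p_k$ be the probability that $\sigma_k$ reaches $1$. It is the conditional expectation of the reward of run $k$, given the earlier runs. By the Azuma–Hoeffding inequality, $\sum_kp_k\ge W-\epsilon K/4$, except with probability $\delta/4$. Therefore $K^{-1}\sum_kp_k\ge V(\bar s)-\epsilon$. ∎

## D Proof of Theorem 3: Unrestricted MDPs and Parity Objectives

By Theorem 1, it suffices to show that each parity game and its query have values within $\epsilon/2$.

Both games are played on the product of $\mathsf M$ with the automaton. In finite turn-based stochastic games with parity objectives, both players have optimal memoryless deterministic strategies [8]. The same holds for turn-based stopping games [23,12]. It therefore suffices to compare the two expected payoffs under an arbitrary pair of such strategies.

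Such a pair induces a Markov chain with at most $m|Q|$ states, whose positive transition probabilities are at least $p_{\min}$. We generate an infinite path of this chain and toss the stopping and cut-off coins independently along it. The expected time to enter a bottom strongly connected component is at most $\tau$. Inside such a component, the expected time to hit any given state is also at most $\tau$.

Before the path enters a bottom component, each step ends the play with probability at most $\gamma+\rho\le2\gamma$. So the play ends during this phase with probability at most $2\gamma\tau$.

Suppose now that the path has entered a bottom component with least priority $k$. Almost surely, Max wins the parity game exactly if $k$ is even. The expected time until a stopping coin at priority $k$ succeeds is at most $(\tau+1)/\gamma^{k+1}\le2\tau/\gamma^{k+1}$. At each step, the play ends for another reason with probability at most $\gamma^{k+2}+\rho\le2\gamma^{k+2}$. So it ends for another reason first with probability at most $4\gamma\tau$.

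Outside these two events, the payoff of the query is the indicator that Max wins the parity game. The expected payoffs thus differ by at most $6\gamma\tau=\epsilon/2$. ∎

## E Proof of Theorem 4: The Lower Bound

Let $\mathsf M_0$ have one nonterminal state with $m$ actions. Each action stays in that state with probability $1-1/T_{\max}$, and otherwise moves to $0$ or $1$ with equal probability. In $\mathsf M_a$, action $a$ instead moves to $1$ with conditional probability $1/2+3\epsilon$. The values of these MDPs are $1/2$ and $1/2+3\epsilon$.

Let $n_a$ be the expected number of plays of $a$ on $\mathsf M_0$. The expected number of runs that terminate through $a$ is $n_a/T_{\max}$, so it suffices to bound this quantity from below. We may assume that all $n_a$ are finite, since otherwise both expectations in the theorem are infinite.

By the chain rule, the Kullback–Leibler divergence between the executions on $\mathsf M_0$ and $\mathsf M_a$ is

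$$\mathrm{KL}=\frac{n_a}{T_{\max}}\cdot\frac12\ln\frac1{1-36\epsilon^2}\le\frac{36\epsilon^2n_a}{T_{\max}} .$$

The event that the output is at most $1/2+\epsilon$ has probability at least $1-\delta$ on $\mathsf M_0$, and at most $\delta$ on $\mathsf M_a$. The Bretagnolle–Huber inequality [16, Theorem 14.2] gives $2\delta\ge\frac12e^{-\mathrm{KL}}$. Hence

$$\frac{n_a}{T_{\max}}\ge\frac{\ln(1/(4\delta))}{36\epsilon^2}.$$

Summing over the $m$ actions gives both the bound on runs and the bound on steps. ∎
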